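\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\di}{\mathsf d}
\newcommand{\de}{\mathrm d}
\newcommand{\evi}{\mathrm{EVI}}
\newcommand{\evikn}{\evi_{K,N}}
\newcommand{\sk}{\mathfrak s}
\newcommand{\ck}{\mathfrak c}
\newcommand{\Dp}[1]{\frac{\de^+}{\de #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A direct proof of contractivity and uniqueness\\
for $\evikn$ gradient curves with negative $N$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
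\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dello Schiavo, Magnabosco, and Rigoni on contractivity and uniqueness of $\evikn$ gradient curves, for real $K$ and negative $N$. It rests on a monotonicity formula valid in every metric space and for every sign of $K$. No convexity assumption is used, and uniqueness follows for every starting point. The local estimate in the original theorem fails with the constant stated there; we prove it with the optimal constant.
\end{abstract}

\section{Introduction}

The purpose of this note is to derive contractivity and uniqueness of $\evikn$ gradient curves with $N<0$ directly from the inequality that defines them.

\paragraph{Gradient flows}
In a metric space $(X,\di)$, the gradient flow of a $\lambda$-convex functional $g$ may be described by the Evolution Variational Inequality $\evi_\lambda$,
\[
\Dp{t}\frac{\di(y_t,w)^2}{2}+\lambda\,\frac{\di(y_t,w)^2}{2}\le g(w)-g(y_t),
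\]
see \cite{AGS08,MS20}. When each of two solutions is used as a test point for the other, the right-hand sides cancel. This gives $\lambda$-contractivity, and hence uniqueness. Erbar, Kuwada, and Sturm \cite{EKS15} introduced a dimensional version $\evikn$ for $N>0$ and proved an expansion bound for its solutions.

\paragraph{The case of negative dimension}
Ohta \cite{Oht16} extended $\evikn$ to $N<0$, where the right-hand sides add up to a term of the wrong sign. He obtained an expansion bound for Lipschitz potentials on Riemannian manifolds, and left uniqueness open in general. Dello Schiavo, Magnabosco, and Rigoni \cite{DMR26} found that the cancellation is restored by a change of time $z_s=y_{\varphi(s)}$, which turns gradient curves of $f$ into gradient curves of $f_N=e^{-f/N}$. Their main theorem \cite[Thm.~4.2]{DMR26} contains three contraction estimates for the reparametrized curves: one for $K\ge0$, one for $K<0$ and $f$ both $(K,N)$-convex and bounded above, and a local one for $K<0$ and general $f$. It also asserts uniqueness, from any starting point in the first two cases, and from points where $f$ is finite in the third.

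Their proof reduces each case to the theory of $\evi_\lambda$ in \cite{MS20}. For $K\geq 0$ it goes through the monotonicity of $\evikn$ in $K$. The second case requires a gluing theorem for $(K,N)$-convexity, the semiconvexity of $f_N$, a local-to-global theorem for $\evi_\lambda$, and an approximate comparison of the two inequalities at small distances \cite[Props.~2.9, 2.10, 2.14, 3.10]{DMR26}. In the third case, that comparison and the proof of \cite[Thm.~3.5]{MS20} are repeated in localized form.

\paragraph{Main results}
We keep the change of time, which is part of the statement, and dispense with the reduction. Instead of $\di$ we use the chordal distance $\delta$ already present in $\evikn$, see \eqref{eq:delta}. For any two gradient curves we show that
\begin{equation}\label{eq:mono}
s\longmapsto e^{K(\varphi(s)+\tilde\varphi(s))}\,\delta(z_s,\tilde z_s)^2
\qquad\text{is non-increasing.}
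\end{equation}
Two observations lead to this formula. First, if the integrating factor is written in the \emph{original} time of each curve, the cancellation in the \emph{new} time is exact for every $K$, so there are no error terms to estimate. Second, for $K<0$ the inequality is imposed only for nearby test points, but since $N<0$ it holds automatically for all the others once $\delta$ is truncated. Thus nothing has to be localized.

Uniqueness and the first and third estimates are read off from \eqref{eq:mono}. The second estimate needs in addition one use of Taylor's formula. No result from the literature enters the proof. The outcome, Theorem~\ref{thm:main}, differs from \cite[Thm.~4.2]{DMR26} in three respects.
\begin{itemize}
\item Uniqueness holds for all $K$, all lower semicontinuous $f$, and all starting points.
\item The second estimate holds without $(K,N)$-convexity.
\item The third estimate is stated in \cite{DMR26} with a rate $\tilde M<0$, and in that form it is false (Example~\ref{ex:cos}). The argument given there yields the rate $2\tilde M$. We obtain the rate $\tilde M$ for $\delta$, globally, and the rate $\eta\tilde M$ for $\di$, locally. The factor $\eta$ is optimal, is less than $2$ in the range considered in \cite{DMR26}, and tends to $1$ at small distances.
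\end{itemize}

\paragraph{Relation to earlier arguments}
The change of time and the argument for Proposition~\ref{prop:decr} are due to \cite{DMR26}. Lemma~\ref{lem:double} is a weighted form of the classical doubling of variables, cf.~\cite[Lem.~4.3.4]{AGS08} and \cite[Thm.~3.5]{MS20}. Contractivity of $\evi_\lambda$ for symmetric costs other than $\di^2/2$ is proved in \cite{ASS25}. For $N>0$, the chordal distance and the exponential weight appear in \cite[Thm.~2.19]{EKS15}. Our truncation is that of the modified distance function of Alexandrov geometry \cite{AKP24}. Sliding the test point along a geodesic, as in Proposition~\ref{prop:bounded}, is a device taken from \cite{MS20} and \cite[Prop.~2.14]{DMR26}.

\section{Preliminaries}

Throughout, $(X,\di)$ is an arbitrary metric space, $f\colon X\to[-\infty,+\infty]$ is lower semicontinuous, $K\in\R$, and $N<0$. We write
\[
\kappa\coloneqq K/N,\qquad f_N\coloneqq e^{-f/N},\qquad
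\mathcal D[f]\coloneqq\{|f|<\infty\},\qquad \mathcal D^\star[f]\coloneqq\{f<+\infty\}.
\]
Note that $f_N\ge 0$ is an increasing function of $f$, and that $\kappa>0$ exactly when $K<0$. The space is \emph{strictly intrinsic} if any two points are joined by a minimizing geodesic. This is a standing assumption in \cite{DMR26}; here it is made only where stated.

\subsection{Right derivatives}

For a continuous real function $v$ we set $\Dp{t}v(t)\coloneqq\limsup_{h\downarrow0}\frac{v(t+h)-v(t)}{h}$. A factor with a finite positive limit can be taken out of a $\limsup$. Therefore the usual product and chain rules apply when $v$ is multiplied by a positive right-differentiable function, precomposed with an increasing homeomorphism having finite positive right derivative, or postcomposed with a $C^1$ function having positive derivative.

\begin{lemma}\label{lem:dini}
If $v\colon[a,b]\to\R$ is continuous and $\Dp{t}v\le C$ on $[a,b)$, then $v(b)-v(a)\le C(b-a)$.
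\end{lemma}

\begin{proof}
For $\varepsilon>0$, the function $v(t)-(C+\varepsilon)t$ has negative upper right derivative on $[a,b)$, so it attains its minimum at $b$. Compare with its value at $a$ and let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Gradient flows}

Let $\sk$ solve $\sk''+\kappa\sk=0$ with $\sk(0)=0$ and $\sk'(0)=1$, and let $\ck\coloneqq\sk'$. If $K<0$, then $\sk(\theta)=\sin(\sqrt\kappa\,\theta)/\sqrt\kappa$ and $\ck(\theta)=\cos(\sqrt\kappa\,\theta)$, and we set $D\coloneqq\pi/\sqrt\kappa$. If $K\ge0$, we set $D\coloneqq+\infty$.

\begin{definition}[$\evikn$ gradient curve]\label{def:evi}
A continuous curve $(y_t)_{t\in(0,T)}$ in $\mathcal D[f]$, where $T\in(0,+\infty]$, is an \emph{$\evikn$ gradient curve} for $f$ if
\begin{equation}\label{eq:evi}
\Dp{t}\,\sk\Big(\frac{\di(y_t,w)}2\Big)^2+K\,\sk\Big(\frac{\di(y_t,w)}2\Big)^2
\le\frac N2\Big(1-\frac{f_N(w)}{f_N(y_t)}\Big)
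\end{equation}
for all $t\in(0,T)$ and $w\in\mathcal D^\star[f]$ with $\di(y_t,w)<D$.\footnote{This is \cite[Def.~2.15]{DMR26}. The radius $\pi\sqrt{K/N}$ appearing there is a misprint for $\pi\sqrt{N/K}$, cf.~\cite[Def.~2.3]{DMR26} and \cite[Def.~3.2]{Oht16}.} It \emph{starts from} $y_0\in X$ if $y_t\to y_0$ as $t\downarrow0$.
\end{definition}

We define the truncated chordal distance by
\begin{equation}\label{eq:delta}
\delta(x,y)\coloneqq2\,\sk\Big(\frac{\min\{\di(x,y),D\}}{2}\Big).
\end{equation}
It is continuous and symmetric, and vanishes exactly on the diagonal.

\begin{lemma}[Global form of $\evikn$]\label{lem:global}
Every $\evikn$ gradient curve satisfies
\begin{equation}\label{eq:global}
\Dp{t}\Big[e^{Kt}\,\frac{\delta(y_t,w)^2}{2}\Big]\le e^{Kt}\,N\Big(1-\frac{f_N(w)}{f_N(y_t)}\Big)
\qquad\text{for all }t\in(0,T),\ w\in\mathcal D^\star[f].
\end{equation}
\end{lemma}

\begin{proof}
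If $\di(y_t,w)<D$, this is \eqref{eq:evi} multiplied by $2e^{Kt}$. Otherwise $K<0$ and $\delta(y_t,w)^2/2$ equals its largest possible value $2/\kappa$, so its upper right derivative is non-positive. The left-hand side is then at most $2Ne^{Kt}$, and the right-hand side is at least $Ne^{Kt}$. Since $N<0$, the inequality holds.
\end{proof}

\begin{prop}\label{prop:decr}
Along an $\evikn$ gradient curve, $t\mapsto f(y_t)$ is non-increasing and right-continuous.
\end{prop}

\begin{proof}
Given $0<t_0<t_1<T$, let $\bar t$ minimize the lower semicontinuous function $t\mapsto f(y_t)$ on $[t_0,t_1]$. For $w=y_{\bar t}$, the right-hand side of \eqref{eq:global} is non-positive on $[\bar t,t_1]$, so Lemma~\ref{lem:dini} gives $\delta(y_{t_1},y_{\bar t})=0$. Hence $f(y_{t_1})=f(y_{\bar t})\le f(y_{t_0})$. Finally, a non-increasing lower semicontinuous function is right-continuous.
\end{proof}

\section{Reparametrization and $\evi$}

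Let $(y_t)_{t\in(0,T)}$ be an $\evikn$ gradient curve. By Proposition~\ref{prop:decr}, the function $t\mapsto-N/f_N(y_t)$ is positive, non-decreasing, and right-continuous. It is therefore the right derivative, at every point, of the finite integral
\[
\alpha(t)\coloneqq-N\int_0^t\frac{\de\tau}{f_N(y_\tau)},
\]
and $\alpha$ is an increasing homeomorphism of $(0,T)$ onto some interval $(0,T')$. The \emph{reparametrization} of $y$, denoted by $\mathcal R_1(y)$ in \cite{DMR26}, is the curve $z_s\coloneqq y_{\varphi(s)}$, where $\varphi\coloneqq\alpha^{-1}$. We have $\varphi(0+)=0$, and $\varphi$ has right derivative
\begin{equation}\label{eq:phi}
\varphi'_+(s)=-\frac{f_N(z_s)}{N}\in(0,\infty)\qquad\text{for every }s\in(0,T').
\end{equation}
Multiplying \eqref{eq:global} at $t=\varphi(s)$ by \eqref{eq:phi}, we obtain
\begin{equation}\label{eq:repar}
\Dp{s}\Big[e^{K\varphi(s)}\,\frac{\delta(z_s,w)^2}{2}\Big]\le e^{K\varphi(s)}\big[f_N(w)-f_N(z_s)\big]
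\qquad\text{for all }s\in(0,T'),\ w\in\mathcal D^\star[f].
\end{equation}

When $f$ is bounded above, an inequality of the same shape holds for $\di$ itself. It is needed only for part \ref{it:2} of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:bounded}
Let $K<0$, let $X$ be strictly intrinsic, and let $f\le M$ on $X$ for some $M\in\R$. Set $\tilde M\coloneqq-\kappa e^{-M/N}$. Then
\begin{equation}\label{eq:bounded}
\Dp{s}\Big[e^{\tilde Ms}\,\frac{\di(z_s,w)^2}{2}\Big]\le e^{\tilde Ms}\big[f_N(w)-f_N(z_s)\big]
\qquad\text{for all }s\in(0,T'),\ w\in X.
\end{equation}
\end{prop}

\begin{proof}
Fix $s$ and $w$. Put $G\coloneqq e^{-M/N}$, so that $0\le f_N\le G$, and $\ell\coloneqq\di(z_s,w)$. If $\ell=0$, then \eqref{eq:repar} gives $\delta(z_{s+h},w)^2=o(h)$ as $h\downarrow0$. Hence $\di(z_{s+h},w)^2=o(h)$, which is \eqref{eq:bounded}. If $\ell>0$, set $p\coloneqq\Dp{s}\di(z_s,w)$. Then \eqref{eq:bounded} reads
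\begin{equation}\label{eq:goal}
f_N(z_s)+p\,\ell-\tfrac12\kappa G\ell^2\le f_N(w),
\end{equation}
and we may assume $p>-\infty$.

Let $0<\theta\le\ell$ with $\theta<D$, and let $x$ be the point at distance $\theta$ from $z_s$ on a geodesic from $z_s$ to $w$. The triangle inequality gives $\di(z_{s+h},w)-\ell\le\di(z_{s+h},x)-\theta$, so $p\le\Dp{s}\di(z_s,x)$. We now expand \eqref{eq:repar} with test point $x$, using $K\varphi'_+(s)=-\kappa f_N(z_s)$ and the identity $\delta^2/2=(1-\ck(\di))/\kappa$, valid for $\di<D$. The result is
\[
\sk(\theta)\,\Dp{s}\di(z_s,x)-\big(1-\ck(\theta)\big)f_N(z_s)\le f_N(x)-f_N(z_s).
\]
Since $\sk(\theta)>0$, it follows that $p$ is finite and
\begin{equation}\label{eq:m}
m(\theta)\coloneqq f_N(z_s)\,\ck(\theta)+p\,\sk(\theta)\le f_N(x)\le G.
\end{equation}

If $\ell<D$, then \eqref{eq:m} gives $m(\ell)\le f_N(w)$ and $m''=-\kappa m\ge-\kappa G$ on $(0,\ell]$. As $m(0)=f_N(z_s)$ and $m'(0)=p$, Taylor's formula yields \eqref{eq:goal}.

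If $\ell\ge D$, then \eqref{eq:m} at $\theta=D/2$ gives $p\le\sqrt\kappa\,G$. With $\xi\coloneqq\sqrt\kappa\,\ell\ge\pi$, the left-hand side of \eqref{eq:goal} is at most $G(1+\xi-\xi^2/2)<0\le f_N(w)$.
\end{proof}

\section{Contractivity and uniqueness of $\evikn$ gradient curves}

In this section $(y_t)_{t\in(0,T)}$ and $(\tilde y_t)_{t\in(0,\tilde T)}$ are two $\evikn$ gradient curves for $f$. Their reparametrizations $z=y\circ\varphi$ and $\tilde z=\tilde y\circ\tilde\varphi$ are both defined on $(0,S)$, where $S\coloneqq\min\{T',\tilde T'\}$.

\begin{lemma}[Doubling of variables]\label{lem:double}
Let $\rho\colon X\times X\to\R$ be continuous and symmetric, and let $A,\tilde A\colon(0,S)\to(0,\infty)$ be continuous. Assume that
\[
\Dp{s}\big[A(s)\,\rho(z_s,w)\big]\le A(s)\big[f_N(w)-f_N(z_s)\big]
\qquad\text{for all }s\in(0,S),\ w\in\mathcal D[f],
\]
and likewise for $\tilde A$ and $\tilde z$. Then $s\mapsto A(s)\tilde A(s)\,\rho(z_s,\tilde z_s)$ is non-increasing on $(0,S)$.
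\end{lemma}

\begin{proof}
For $a,b\in(0,S)$ define
\[
u(a,b)\coloneqq A(a)\tilde A(b)\,\rho(z_a,\tilde z_b),\qquad
F(a,b)\coloneqq A(a)\tilde A(b)\big[f_N(\tilde z_b)-f_N(z_a)\big].
\]
The function $u$ is continuous. By assumption, its upper right derivative is at most $F$ in the variable $a$, and at most $-F$ in the variable $b$. Applying Lemma~\ref{lem:dini} along the bottom side and then the right side of the square $Q_h\coloneqq[s,s+h]^2$, we get
\[
u(s+h,s+h)-u(s,s)\le h\Big(\sup_{Q_h}F-\inf_{Q_h}F\Big).
\]
By the right-continuity in Proposition~\ref{prop:decr}, both the supremum and the infimum tend to $F(s,s)$ as $h\downarrow0$. Thus $\Dp{s}[u(s,s)]\le0$ for every $s$, and Lemma~\ref{lem:dini} concludes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,\di)$ be a metric space, $f\colon X\to[-\infty,+\infty]$ be lower semicontinuous, $K\in\R$, and $N<0$. For any two $\evikn$ gradient curves as above and all $0<r\le s<S$,
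\begin{equation}\label{eq:main}
\delta(z_s,\tilde z_s)\le
\exp\Big(-\frac K2\big[\varphi(s)-\varphi(r)+\tilde\varphi(s)-\tilde\varphi(r)\big]\Big)\,\delta(z_r,\tilde z_r).
\end{equation}
Furthermore, for the same range of $r$ and $s$:
\begin{enumerate}[$(i)$]
\item\label{it:1} If $K\ge0$, then $\di(z_s,\tilde z_s)\le\di(z_r,\tilde z_r)$.
\item\label{it:2} If $K<0$, $X$ is strictly intrinsic, and $f\le M$ on $X$ for some $M\in\R$, then
\[
\di(z_s,\tilde z_s)\le e^{-\tilde M(s-r)}\,\di(z_r,\tilde z_r),\qquad\text{where }\tilde M\coloneqq-\tfrac KNe^{-M/N}.
\]
\item\label{it:3} If $K<0$, set $M\coloneqq\max\{f(z_r),f(\tilde z_r)\}$ and $\tilde M\coloneqq-\frac KNe^{-M/N}$. Then
\begin{equation}\label{eq:3a}
\delta(z_s,\tilde z_s)\le e^{-\tilde M(s-r)}\,\delta(z_r,\tilde z_r).
\end{equation}
If moreover $\di(z_s,\tilde z_s)\le R$ for some $R\in(0,D)$, then
\begin{equation}\label{eq:3b}
\di(z_s,\tilde z_s)\le e^{-\eta(R)\tilde M(s-r)}\,\di(z_r,\tilde z_r),\qquad
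\text{where }\eta(R)\coloneqq\frac{\tan(\sqrt\kappa\,R/2)}{\sqrt\kappa\,R/2}.
\end{equation}
In particular, if $\di(z_r,\tilde z_r)<R$, there is $\varepsilon>0$ such that \eqref{eq:3b} holds for $r\le s<r+\varepsilon$.
\end{enumerate}
Finally, for every $K\in\R$ and every $y_0\in X$, two $\evikn$ gradient curves starting from $y_0$ coincide on their common interval of definition.
\end{theorem}

\begin{proof}
By \eqref{eq:repar}, Lemma~\ref{lem:double} applies with $\rho=\delta^2/2$, $A=e^{K\varphi}$, and $\tilde A=e^{K\tilde\varphi}$. This proves \eqref{eq:mono}, that is, \eqref{eq:main}.

\medskip\noindent\ref{it:1}
For $K\ge0$, the exponential in \eqref{eq:main} is at most $1$, and $\delta$ is a strictly increasing function of $\di$.

\medskip\noindent\ref{it:2}
By \eqref{eq:bounded}, Lemma~\ref{lem:double} applies with $\rho=\di^2/2$ and $A(s)=\tilde A(s)=e^{\tilde Ms}$.

\medskip\noindent\ref{it:3}
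By \eqref{eq:phi} and Proposition~\ref{prop:decr}, both $\varphi'_+$ and $\tilde\varphi'_+$ are at most $-e^{-M/N}/N$ on $[r,S)$. Hence \eqref{eq:main} and Lemma~\ref{lem:dini} give \eqref{eq:3a}.

To pass from $\delta$ to $\di$, write $\theta_s\coloneqq\di(z_s,\tilde z_s)$. Since $\tilde M<0$, we may assume $\theta_r<\theta_s\le R$, and then $\theta_r>0$ by \eqref{eq:3a}. The function $\eta$ is increasing and $\frac{\de}{\de\theta}\log\sk(\theta/2)=\frac1{\theta\,\eta(\theta)}$. Therefore
\[
\log\frac{\theta_s}{\theta_r}\le\eta(R)\int_{\theta_r}^{\theta_s}\frac{\de\theta}{\theta\,\eta(\theta)}
=\eta(R)\log\frac{\delta(z_s,\tilde z_s)}{\delta(z_r,\tilde z_r)}\le-\eta(R)\,\tilde M\,(s-r),
\]
which is \eqref{eq:3b}. The existence of $\varepsilon$ follows from the continuity of the curves.

\medskip\noindent
Suppose now that both curves start from $y_0$. Letting $r\downarrow0$ in \eqref{eq:main} gives $z=\tilde z$ on $(0,S)$. By \eqref{eq:phi} and Lemma~\ref{lem:dini}, applied to $\pm(\varphi-\tilde\varphi)$, the difference $\varphi-\tilde\varphi$ is constant on $(0,S)$. It tends to $0$ as $s\downarrow 0$, so $\varphi=\tilde\varphi$ there. If, say, $S=T'$, then $\varphi$ maps $(0,S)$ onto $(0,T)$. Hence $T\le\tilde T$ and $y=\tilde y$ on $(0,T)$.
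\end{proof}

Part $(iii)$ of \cite[Thm.~4.2]{DMR26} asserts \eqref{eq:3b} with $1$ in place of $\eta(R)$, for sufficiently close curves and short times. One of Ohta's model functions \cite[Ex.~2.4]{Oht16} shows that this is not possible.

\begin{example}[Optimality]\label{ex:cos}
Let $K=N=-1$, $X=(-\frac\pi2,\frac\pi2)$, and $f=\log\cos$, so that $f_N=\cos$. Any solution of $\dot y=\tan y$ satisfies, for all $w\in X$,
\[
\frac{\de}{\de t}\big[1-\cos(y-w)\big]-\big[1-\cos(y-w)\big]
=\sin(y-w)\tan y+\cos(y-w)-1=\frac{\cos w}{\cos y}-1.
\]
This is \eqref{eq:evi}, multiplied by $2$, with equality. Take a positive solution $y$, so that $\sin y_t=e^t\sin y_0$, and let $\tilde y\coloneqq-y$. Then $\tilde\varphi=\varphi$ and $\delta(z_s,\tilde z_s)=2e^{\varphi(s)}\sin y_0$, so \eqref{eq:main} is an equality.

Moreover, $\dot z=\sin z$, $\di(z_s,\tilde z_s)=2z_s$, and the constant in \ref{it:3} is $\tilde M=-\cos z_r$. Consequently
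\[
\frac{\de}{\de s}\Big|_{s=r}\log\di(z_s,\tilde z_s)=\frac{\sin z_r}{z_r}
=-\eta\big(\di(z_r,\tilde z_r)\big)\,\tilde M>-\tilde M.
\]
As $y_0$ and $r$ vary, $\di(z_r,\tilde z_r)$ takes every value in $(0,\pi)$. Thus the estimate with factor $1$ fails for arbitrarily close curves and arbitrarily short times. Letting $\di(z_r,\tilde z_r)\uparrow R$, we also see that $\eta(R)$ cannot be replaced in \eqref{eq:3b} by any smaller number.
\end{example}

\begin{remark}
The local estimate of \cite{DMR26} is deduced from \cite[Prop.~4.1]{DMR26}, whose zero-order term is $\tilde M\di^2$ rather than $\tilde M\di^2/2$. That is a local $\evi_\lambda$ with $\lambda=2\tilde M$, so the argument leads to the factor $e^{-2\tilde M(s-r)}$, for curves whose distance at time $r$ is below a threshold not exceeding $D/3$. This corrected statement is contained in \ref{it:3}, because $\eta(2D/3)=3\sqrt3/\pi<2$.
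\end{remark}

\begin{thebibliography}{DMR26}

\bibitem[AGS08]{AGS08}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\newblock {\em Gradient flows in metric spaces and in the space of probability measures}.
\newblock Birkh\"auser, Basel, second edition, 2008.

\bibitem[AKP24]{AKP24}
S.~Alexander, V.~Kapovitch, and A.~Petrunin.
\newblock {\em Alexandrov geometry: foundations}.
\newblock American Mathematical Society, Providence, RI, 2024.

\bibitem[ASS25]{ASS25}
P.-C.~Aubin-Frankowski, G.~E.~Sodini, and U.~Stefanelli.
\newblock Evolution variational inequalities with general costs.
\newblock arXiv:2505.00559, 2025.

\bibitem[DMR26]{DMR26}
L.~Dello~Schiavo, M.~Magnabosco, and C.~Rigoni.
\newblock Gradient flows of $(K,N)$-convex functions with negative $N$.
\newblock {\em Calc. Var. Partial Differential Equations}, 65:90, 2026.
\newblock All statements and numbers quoted here refer to the preprint, arXiv:2412.04574.

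\bibitem[EKS15]{EKS15}
M.~Erbar, K.~Kuwada, and K.-T.~Sturm.
\newblock On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces.
\newblock {\em Invent. Math.}, 201(3):993--1071, 2015.

\bibitem[MS20]{MS20}
M.~Muratori and G.~Savar\'e.
\newblock Gradient flows and evolution variational inequalities in metric spaces. I: Structural properties.
\newblock {\em J. Funct. Anal.}, 278(4):108347, 2020.

\bibitem[Oht16]{Oht16}
S.~Ohta.
\newblock $(K,N)$-convexity and the curvature-dimension condition for negative $N$.
\newblock {\em J. Geom. Anal.}, 26(3):2067--2096, 2016.

\end{thebibliography}

\end{document}
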